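\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hmu}{\hat{\mu}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Entropy formula and absolute continuity]{Entropy formula and absolute continuity for piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
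For a piecewise expanding map with bounded distortion and finitely many smoothness domains, in any dimension, we prove that every invariant measure satisfies Ruelle's inequality, and that equality holds if and only if the measure is absolutely continuous. No Markov-type property is assumed, and nothing is required of the recurrence to the singular set. The result extends to piecewise $C^{1+\alpha}$ maps and measures with positive Lyapunov exponents. It also extends to infinitely many domains under summability conditions, and planar examples show that these cannot be omitted. We deduce criteria for the existence of absolutely continuous invariant measures and for the continuity of their entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A dynamical system produces information by stretching its phase space, and one of the central facts of smooth ergodic theory is that the measures which waste none of this stretching are the ones that look like volume. For smooth maps, the entropy of an invariant measure is at most the integral of the sum of its positive Lyapunov exponents \cite{R78}, and equality characterizes the Sinai-Ruelle-Bowen measures \cite{P77,LY85,QXZ09}. When all exponents are positive, the equality is the \emph{entropy formula}
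\begin{equation}\label{formula}
h_\mu(\phi)=\int\log|\det D\phi|\,d\mu ,
\end{equation}
and the measures it selects are the absolutely continuous ones.

This picture survives the presence of discontinuities in dimension one; see \cite{L81,H91,D14}. In higher dimensions, the results known to us restrict the way in which the dynamics interacts with the singular set. The theory in \cite{KS86,LS82} asks the measure to be small near that set. Buzzi \cite{B01a} described the absolutely continuous invariant measures of piecewise invertible maps as equilibrium states, assuming that the boundary of the partition is small in terms of pressure; see also \cite{BS03,BC24} for conditions of this kind. Alves and Pumari\~no \cite{AP21} obtained Ruelle's inequality for piecewise expanding maps, and \eqref{formula} for their absolutely continuous invariant measures, under a \emph{quasi-Markovian} hypothesis. They verified it for absolutely continuous measures by means of integrability conditions on the density and on the logarithm of the distance to the singular set. More recently, the formula was studied for measures given by inducing schemes in \cite{AM23}. Bru\'e, Colombo and Johansson \cite{BCJ25,BCJ26} proved Ruelle's inequality for absolutely continuous measures of maps with Lusin-Lipschitz regularity, and Pesin's formula for a class of non-smooth invertible maps preserving a density bounded away from zero and infinity.

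Here we show that, for finitely many domains, no restriction on the interaction with the singular set is needed, either for Ruelle's inequality or for the full equivalence between \eqref{formula} and absolute continuity. The main new point is that \eqref{formula} \emph{implies} absolute continuity. The difficulty is that a measure about which we only know \eqref{formula} could, a priori, approach the singular set so fast that it has no local inverse branches. We prove that such an approach costs a definite amount of entropy, no matter how the iterates of the singular set intersect each other.

\subsection{Piecewise expansion and tame measures}\label{se.setting}

Let $\Omega\subset\R^d$ be compact and let $m$ be Lebesgue measure. Absolute continuity always refers to $m$. We call a Borel map $\phi:\Omega\to\Omega$ \emph{piecewise $C^1$} if there is a countable family $\cR$ of disjoint Borel sets, covering $\Omega$ up to an $m$-null set, such that for each $R\in\cR$:
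\begin{itemize}
\item $R\subset\overline{\inte R}$ and $m(\partial R)=0$;
\item $\phi|_R$ is the restriction of a $C^1$ map $\phi_R$, defined on a neighborhood of $\overline R$ and injective on $\inte R$.
\end{itemize}
On $R$ we set $D\phi=D\phi_R$ and $J_\phi=|\det D\phi|$. By an \emph{invariant measure} we mean an invariant Borel probability measure carried by $\bigcup_{R\in\cR}R$. It may give weight to the boundaries of the domains.

We say that $\phi$ is \emph{piecewise expanding} if
\begin{itemize}
\item[(P$_1$)] there is $\sigma<1$ such that $\|D\phi(x)^{-1}\|\le\sigma$ for all $R\in\cR$ and $x\in R$.
\end{itemize}
It has \emph{bounded distortion} if
\begin{itemize}
\item[(P$_2$)] there is a nondecreasing $\Delta:[0,\infty)\to[0,\infty)$ with $\int_0^1\Delta(t)\,dt/t<\infty$ such that, for all $R\in\cR$ and $x,y\in\inte R$,
$$|\log J_\phi(x)-\log J_\phi(y)|\le\Delta(\|\phi(x)-\phi(y)\|).$$
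\end{itemize}
The distortion condition of \cite{AP21} is the case of a linear $\Delta$.

Let $N(E,r)$ be the least number of sets of diameter at most $r$ that cover $E$. Given an invariant measure $\mu$, consider the following conditions, where the $C_R\ge1$ are numbers satisfying $\sum_{R\in\cR}\mu(R)\log C_R<\infty$:
\begin{itemize}
\item[(T$_1$)] $N(\phi(E),r)\le C_R$ whenever $E\subset R$ and $\diam E\le r\le1$;
\item[(T$_2$)] there is $0\le s<d$ such that $N(\phi_R(\partial R),r)\le C_R\,r^{-s}$ for all $R\in\cR$ and $0<r\le1$.
\end{itemize}
We say that $\mu$ is \emph{tame} if $H_\mu(\cR)<\infty$ and (T$_1$)-(T$_2$) hold. These conditions depend on $\mu$ only through the weights $\mu(R)$. By Lemma~\ref{le.tame}, \emph{every} invariant measure is tame when
\begin{itemize}
\item[(F)] $\cR$ is finite and each $\partial R$ has upper box dimension less than $d$.
\end{itemize}
This includes all finite partitions with piecewise $C^1$ boundaries.

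\subsection{Entropy formula}\label{se.formula}

Under (T$_1$) the function $\log^+\|D\phi\|$ is integrable, so the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d\ge-\infty$ are defined $\mu$ almost everywhere. Our first result needs neither expansion nor distortion control.

\begin{maintheorem}\label{th.ruelle}
Let $\phi$ be a piecewise $C^1$ map and $\mu$ an invariant measure for which $H_\mu(\cR)<\infty$ and (T$_1$) holds. Then
$$h_\mu(\phi)\le\int\sum_{i=1}^d\lambda_i^+\,d\mu.$$
In particular, $h_\mu(\phi)\le\int\log J_\phi\,d\mu$ if $\phi$ is piecewise expanding.
\end{maintheorem}

The next theorem is the main result of this paper.

\begin{maintheorem}\label{th.main}
Let $\phi$ be a piecewise expanding map with bounded distortion. A tame invariant measure satisfies the entropy formula if and only if it is absolutely continuous.
\end{maintheorem}

\begin{maincorollary}\label{co.main}
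Let $\phi$ be a piecewise expanding map with bounded distortion and $\mu$ an invariant measure. Assume either that (F) holds, or that all domains are convex, $H_\mu(\cR)<\infty$ and $\log J_\phi\in L^1(\mu)$. Then
$$h_\mu(\phi)\le\int\log J_\phi\,d\mu,$$
with equality if and only if $\mu$ is absolutely continuous.
\end{maincorollary}

For finitely many domains, and for convex ones, this removes the quasi-Markovian hypothesis from Theorems A and B of \cite{AP21} and adds the converse. For instance, the planar tent maps $T_t$ studied there have two affine branches, each a similarity of ratio $\sqrt2\,t$. Hence, for all $1/\sqrt2<t\le1$, their invariant measures have entropy at most $\log(2t^2)$, and this value is attained precisely by the absolutely continuous ones.

The ``if'' part of Theorem~\ref{th.main} follows from Theorem~\ref{th.ruelle} and Rokhlin's classical formula. The same formula gives \eqref{formula} for any absolutely continuous invariant measure of a piecewise expanding map, provided that $\cR$ has finite entropy and is generating, as it is taken to be in the proofs of \cite{AP21}; see Lemma~\ref{le.rokhlin}. We claim no novelty for that observation.

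Uniform expansion is not essential either. The following is a multidimensional version of Ledrappier's theorem for interval maps \cite{L81}. Critical points are allowed.

\begin{maintheorem}\label{th.nue}
Let $\phi$ be a piecewise $C^1$ map satisfying (F), with each $\phi_R$ of class $C^{1+\alpha}$ for some $\alpha>0$. An invariant measure whose Lyapunov exponents are all positive almost everywhere satisfies the entropy formula if and only if it is absolutely continuous.
\end{maintheorem}

We do not treat the characterization of Sinai-Ruelle-Bowen measures in the presence of zero or negative exponents.

Following \cite{AP21}, the partition $\cR$ is \emph{quasi-Markovian} with respect to $\mu$ if, for some $\eta>0$ and $\mu$ almost every $x$, we have $m(\phi^n(\cR^n(x)))\ge\eta$ for infinitely many $n$. Here $\cR^n(x)$ is the element of $\cR^n=\bigvee_{j=0}^{n-1}\phi^{-j}\cR$ containing $x$. This property turns out to be a consequence of large entropy. For an ergodic $\mu$ and $s$ as in (T$_2$), put
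\begin{equation}\label{psi}
\Psi(\chi)=s\chi+\sum_{i=1}^d(\lambda_i-\chi)^+,\qquad\chi>0 .
\end{equation}
When $s=d-1$, the infimum of $\Psi$ is $\lambda_1^++\dots+\lambda_{d-1}^+$.

\begin{maintheorem}\label{th.qm}
Let $\mu$ be an ergodic tame invariant measure of a piecewise $C^1$ map, with $h_\mu(\phi)>\inf\Psi$. Then almost every backward orbit $(x_{-k})_{k\ge0}$ satisfies
\begin{equation}\label{slow}
d_k>0\ \text{ for all }k\ge0\qquad\text{and}\qquad\lim_{k\to\infty}\frac1k\log d_k=0,
\end{equation}
where $d_k=\dist(x_{-k},\phi_R(\partial R))$ and $R$ is the domain containing $x_{-k-1}$. If $\phi$ is piecewise expanding, then $\cR$ is quasi-Markovian with respect to $\mu$.
\end{maintheorem}

The threshold in \eqref{slow} is optimal for $s=d-1$. Indeed, the map $x\mapsto2x \pmod 1$ of the cube preserves the $(d-1)$-dimensional volume on a face, and this measure has entropy $(d-1)\log2$. Also, \eqref{slow} cannot be improved to the integrability of the logarithm of the distance, even in dimension one; see \cite{K26}.

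\subsection{Continuity of entropy}

For a finite partition, let $\mathcal S=\Omega\setminus\bigcup_{R\in\cR}\inte R$ be the \emph{singular set}. It is compact and $m(\mathcal S)=0$. The continuity results for the entropy in \cite{AP21} rest on the $L^1$ convergence of the invariant densities and on uniform $L^p$ bounds for them; moduli of continuity are studied in \cite{AE24}. For finitely many domains, Theorem~\ref{th.main} lets us work with weak* convergence alone, and the absolute continuity of the limit becomes a conclusion.

\begin{maintheorem}\label{th.cont}
Let $\phi$ be a piecewise expanding map with bounded distortion satisfying (F), with domains $R_1,\dots,R_\ell$. Let $\phi_n:\Omega\to\Omega$ be piecewise expanding maps with domains $R_{n,1},\dots,R_{n,\ell}$ and uniformly bounded Jacobians. Assume that each compact subset of $\inte R_i$ lies in $\inte R_{n,i}$ for large $n$, and that $\phi_n\to\phi$ and $D\phi_n\to D\phi$ uniformly on it.

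Let $\mu_n$ be absolutely continuous $\phi_n$-invariant measures converging to $\mu$ in the weak* topology. If $\mu(\mathcal S)=0$, then $\mu$ is $\phi$-invariant and absolutely continuous, and
$$\lim_{n\to\infty}h_{\mu_n}(\phi_n)=h_\mu(\phi).$$
\end{maintheorem}

In dimension greater than one, a piecewise expanding map may have no absolutely continuous invariant measure \cite{T00,B01b}. The next result shows that this can only happen when typical orbits concentrate on the singular set.

\begin{maintheorem}\label{th.physical}
Let $\phi$ be a piecewise expanding map with bounded distortion satisfying (F). For $m$ almost every $x\in\Omega$, each weak* accumulation point $\mu$ of $\frac1n\sum_{j=0}^{n-1}\delta_{\phi^j(x)}$ with $\mu(\mathcal S)=0$ is invariant and absolutely continuous. In particular, a physical measure is absolutely continuous if and only if it gives no weight to $\mathcal S$.
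\end{maintheorem}

\subsection{Maps with wild domains}

It is natural to ask whether $H_\mu(\cR)<\infty$ is enough for Corollary~\ref{co.main}, whatever the shapes of the domains. It is not, and both conclusions may fail.

\begin{maintheorem}\label{th.examples}
There are piecewise expanding maps $\phi$ of a square, with $J_\phi\equiv16$ and countably many domains, each a topological disk with piecewise smooth boundary, having an invariant measure $\mu$ for which $\cR$ is generating, $H_\mu(\cR)<\infty$ and either
\begin{enumerate}
\item every branch of $\phi$ is a similarity, and $\mu$ is singular and satisfies the entropy formula; or
\item $h_\mu(\phi)>\int\log J_\phi\,d\mu$, with $h_\mu(\phi)$ as large as we wish.
\end{enumerate}
\end{maintheorem}

Thus (T$_2$) cannot be omitted from Theorem~\ref{th.main}, nor (T$_1$) from Theorem~\ref{th.ruelle}. The second example also shows that the quasi-Markovian hypothesis cannot simply be deleted from \cite[Theorem A]{AP21} when the domains are arbitrary. The condition $H_\mu(\cR)<\infty$ is needed as well; see Remark~\ref{re.entropy}.

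Theorem~\ref{th.ruelle} is proved in Section~\ref{se.ineq} and Theorem~\ref{th.qm} in Section~\ref{se.qm}. Theorems~\ref{th.main} and~\ref{th.nue} and Corollary~\ref{co.main} are proved in Section~\ref{se.ac}, Theorems~\ref{th.cont} and~\ref{th.physical} in Section~\ref{se.cont}, and Theorem~\ref{th.examples} in Section~\ref{se.examples}.

\section{Entropy inequalities}\label{se.ineq}

From now on we write $J=J_\phi$. Given a partition $\cP$, we denote by $\cP(x)$ the element containing $x$, and set $\cP^n=\bigvee_{j=0}^{n-1}\phi^{-j}\cP$. The natural extension of $(\phi,\mu)$ is the shift $T$ on the space of full orbits $\hx=(x_n)_{n\in\mathbb Z}$, with its invariant measure $\hmu$. We begin with two elementary lemmas.

\begin{lemma}\label{le.tame}
Condition (T$_1$) implies $\|D\phi\|\le C_R$ on $R$, and it holds whenever $\cR$ is finite. Under (F), every invariant measure is tame. Under the second alternative of Corollary~\ref{co.main}, $\mu$ is tame.
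\end{lemma}

\begin{proof}
By (T$_1$), the image of a segment of length $r\le1$ in $\inte R$ is connected and covered by $C_R$ sets of diameter $r$, so its diameter is at most $C_Rr$. This bounds $D\phi$ on $\inte R$, and by continuity on $R$.

Each $\phi_R$ has a finite Lipschitz constant $L_R$ on the compact set $\overline R$. For $E\subset\overline R$ we have
$$N(\phi_R(E),r)\le\mathrm{const}\,(1+L_R)^dN(E,r),$$
which settles the finite case. If $R$ is convex and (P$_1$)-(P$_2$) hold, then
$$L_R\le\sup_R\|D\phi\|\le\sup_RJ\le e^{\Delta(\diam\Omega)}\inf_RJ,$$
so that $\sum\mu(R)\log(1+L_R)<\infty$. Moreover, $\partial R$ is the image of the boundary of a fixed large cube under the nearest point projection onto $\overline R$, which is $1$-Lipschitz. Hence $N(\partial R,r)\le\mathrm{const}\,r^{1-d}$, uniformly in $R$.
\end{proof}

\begin{lemma}\label{le.cob}
Let $S$ preserve a probability measure and let $u$ be a finite measurable function. If the positive or the negative part of $u\circ S-u$ is integrable, then $u\circ S-u$ is integrable and has zero integral.
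\end{lemma}

\begin{proof}
Let $u_M$ be the truncation of $u$ at $\pm M$. The two functions $(u_M\circ S-u_M)^\pm$ have the same integral, and they increase to $(u\circ S-u)^\pm$ as $M\to\infty$.
\end{proof}

\subsection{First inequality}

Theorems~\ref{th.ruelle} and~\ref{th.qm} both come from the next proposition. Its proof combines the counting of cubes in \cite{R78} with an idea familiar from Markov extensions, namely that orbits which shadow the boundary carry little entropy; see \cite{B97,B01a}. To avoid counting the pieces of the iterated partition that meet at a point, we code orbits through a compact set of large measure on which long itineraries are locally constant.

\begin{proposition}\label{pr.count}
Let $\mu$ be an ergodic invariant measure of a piecewise $C^1$ map, for which $H_\mu(\cR)<\infty$ and (T$_1$) holds. Let $0\le s\le d$, and let $\Sigma_R\subset\R^d$ be sets with $N(\Sigma_R,r)\le C_Rr^{-s}$ for all $R\in\cR$ and $0<r\le1$. Define $\Psi$ by \eqref{psi}. If $\chi>0$ and $h_\mu(\phi)>\Psi(\chi)$, then for $\hmu$ almost every $\hx$
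$$\dist\big(x_{-k},\Sigma_{\cR(x_{-k-1})}\big)\ge e^{-\chi k}\qquad\text{for all large }k.$$
\end{proposition}

\begin{proof}
Put $\Lambda=\sum_i(\lambda_i-\chi)^+$. Choose a partition $\cP$ of finite entropy refining $\cR$, and $\eta>0$, such that
$$h:=h_\mu(\phi,\cP)>\Psi(\chi)+6\eta .$$
Below, $c\ge1$ is a large constant depending only on $d$. A \emph{cube of side $r$} is a half-open cube of the grid $r\mathbb Z^d$.

\smallskip
\emph{Step 1: a good compact set.} Let $\tau_1(A),\dots,\tau_d(A)$ be the singular values of a matrix $A$. By Oseledets' Theorem, the measure of the set where
\begin{equation}\label{good}
c\prod_{i=1}^d\max\big\{1,e^{-n\chi}\tau_i(D\phi^n(x))\big\}\le e^{n(\Lambda+\eta)}
\end{equation}
tends to $1$ as $n\to\infty$. For a Borel set $K$, let $\cP_K$ be the partition formed by $K$ and the sets $P\setminus K$, with $P\in\cP$. Since $H_\mu(\cP)<\infty$, we have $H_\mu(\cP_K)\to0$ as $\mu(K)\to1$. We can therefore fix $n$ and a set $K$, which is a finite union of compact subsets of elements of $\cP^n$, such that \eqref{good} holds on $K$ and
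\begin{equation}\label{small}
H_\mu(\cP_K)<\eta,\qquad\int_{\Omega\setminus K}\log(cC_{\cR(x)})\,d\mu(x)<\eta .
\end{equation}
The compact sets forming $K$ in different elements of $\cP^n$ are at positive distance from each other. On each of them, $\phi^n$ is the restriction of a $C^1$ map defined on an open set. So there is $0<\delta<1/\sqrt d$ such that any two points $x,y\in K$ in a cube of side $r\le\delta$ belong to the same element of $\cP^n$ and satisfy
$$\|\phi^n(y)-\phi^n(x)-D\phi^n(x)(y-x)\|\le r.$$
Thus, for every cube $Q$ of side $r\le\delta$:
\begin{itemize}
\item[(i)] $Q\cap K$ lies in one element of $\cP^n$, and $\phi^n(Q\cap K)$ meets at most $e^{n(\Lambda+\eta)}$ cubes of side $e^{n\chi}r$;
\item[(ii)] for each $R\in\cR$, the set $\phi(Q\cap R)$ meets at most $cC_R$ cubes of side $e^\chi r$.
\end{itemize}
For (i), note that $\phi^n(Q\cap K)$ lies in a box with sides $2(1+\sqrt d\,\tau_i(D\phi^n(x)))r$, where $x\in Q\cap K$, and use \eqref{good}. Item (ii) follows from (T$_1$).

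\smallskip
\emph{Step 2: the exceptional sets.} Write $y_j=\phi^j(y)$. Let $E_k$ be the set of points $y$ such that
\begin{itemize}
\item[(a)] $\dist(y,\Sigma_R)<e^{-\chi k}$ for some $R$ with $\mu(R)\ge e^{-\eta k}$ and $C_R\le e^{\eta k}$;
\item[(b)] $\prod_{j=0}^{k-1}\mu(\cP_K(y_j))\ge e^{-\eta k}$;
\item[(c)] $\sum_{0\le j<k,\ y_j\notin K}\log(cC_{\cR(y_j)})\le\eta k$;
\item[(d)] $\mu(\cP^k(y))\le e^{-k(h-\eta)}$.
\end{itemize}
Apply Birkhoff's Theorem, with \eqref{small}, and the Shannon-McMillan-Breiman Theorem to $T^{-1}$. For almost every $\hx$ and all large $k$, they show that $y=x_{-k}$ satisfies (b), (c) and (d). Since $\log\mu(\cR(\cdot))$ and $\log C_{\cR(\cdot)}$ are integrable, $R=\cR(x_{-k-1})$ also satisfies the last two inequalities in (a) for large $k$. By the Borel-Cantelli Lemma, it is now enough to prove that $\sum_k\mu(E_k)<\infty$.

\smallskip
\emph{Step 3: counting.} To each $y\in E_k$ we associate the word $w=(\cP_K(y_j))_{0\le j<k}$. By (b), there are at most $e^{\eta k}$ such words. The word determines times $0=t_0<t_1<\dots$, smaller than $k$, by the rule
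$$t_{i+1}=\begin{cases}t_i+n,&\text{if }y_{t_i}\in K;\\ t_i+1,&\text{otherwise.}\end{cases}$$
Let $Q_i$ be the cube of side $\delta e^{-\chi(k-t_i)}$ containing $y_{t_i}$.

The word and the cubes determine $\cP^k(y)$. Indeed, if $y_{t_i}\notin K$, then $w$ gives $\cP(y_{t_i})$, and if $y_{t_i}\in K$, then $Q_i$ gives $\cP^n(y_{t_i})$, by (i).

Fix $w$. Condition (a) involves at most $e^{\eta k}$ domains $R$. Each of the corresponding sets $\Sigma_R$ is covered by $e^{(s\chi+\eta)k}$ sets of diameter $e^{-\chi k}$. So there are at most $c\delta^{-d}e^{(s\chi+2\eta)k}$ possibilities for $Q_0$. Given $Q_i$, the number of possibilities for $Q_{i+1}$ is bounded by (i) or by (ii); in the second case, $w$ tells us which domain contains $y_{t_i}$. The steps of the first kind have total length at most $k$, so they contribute a factor of at most $e^{(\Lambda+\eta)k}$. By (c), those of the second kind contribute at most $e^{\eta k}$.

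Altogether, $E_k$ meets at most $c\delta^{-d}e^{k(\Psi(\chi)+5\eta)}$ elements of $\cP^k$. By (d),
$$\mu(E_k)\le c\delta^{-d}e^{-k(h-\Psi(\chi)-6\eta)},$$
which is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.ruelle}]
Suppose first that $\mu$ is ergodic. After multiplying the $C_R$ by a constant, we may take $s=d$ and $\Sigma_R=\Omega$ in Proposition~\ref{pr.count}. Its conclusion is then false, since the distances vanish. Hence $h_\mu(\phi)\le d\chi+\sum_i(\lambda_i-\chi)^+$ for all $\chi>0$, and we let $\chi\to0$.

In general, let $\mu=\int\nu\,d\theta(\nu)$ be the ergodic decomposition. Then
\begin{equation}\label{decomp}
h_\mu(\phi)=\int h_\nu(\phi)\,d\theta,\qquad\int H_\nu(\cR)\,d\theta\le H_\mu(\cR),
\end{equation}
and $\sum\nu(R)\log C_R<\infty$ for $\theta$ almost every $\nu$. So the ergodic case applies to almost every component, and we integrate. Finally, under (P$_1$) all exponents are positive, and the integral of their sum is $\int\log J\,d\mu$.
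\end{proof}

\subsection{Second inequality}

The lower bound is Rokhlin's formula \cite{Ro67}. We recall the argument, to make clear that it requires nothing of the density.

\begin{lemma}\label{le.rokhlin}
Let $\mu$ be an absolutely continuous invariant measure of a piecewise $C^1$ map, with $H_\mu(\cR)<\infty$ and $\log^-J\in L^1(\mu)$. Then $\log J\in L^1(\mu)$ and
$$h_\mu(\phi,\cR)\ge\int\log J\,d\mu .$$
If $\cR$ is generating, then the entropy formula holds.
\end{lemma}

\begin{proof}
Let $\rho=d\mu/dm$ and let $\mathcal B$ be the Borel $\sigma$-algebra. Changing variables in each $\inte R$, we find that the conditional probability of $\cR(x)$ given $\phi^{-1}\mathcal B$ is $\rho(x)/(J(x)\rho(\phi(x)))$. So the conditional information is
$$I=\log J+\log\rho\circ\phi-\log\rho .$$
It is integrable, because $H_\mu(\cR)<\infty$. Hence $I-\log J$ has integrable positive part, and Lemma~\ref{le.cob} gives $\int\log J\,d\mu=H_\mu(\cR\mid\phi^{-1}\mathcal B)$. To finish, observe that
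$$h_\mu(\phi,\cR)=H_\mu\Big(\cR\,\Big|\,\bigvee_{j\ge1}\phi^{-j}\cR\Big)\ge H_\mu(\cR\mid\phi^{-1}\mathcal B),$$
with equality if $\cR$ is generating.
\end{proof}

\section{Quasi-Markovian property}\label{se.qm}

In this section we prove Theorem~\ref{th.qm} and construct local inverse branches. We use Tanny's zero-infinity law \cite{Ta74}: if $S$ is an ergodic probability preserving map and $u\ge0$ is finite and measurable, then $\limsup_k u\circ S^k/k$ is either $0$ almost everywhere or $\infty$ almost everywhere.

\begin{lemma}\label{le.slow}
Under the assumptions of Theorem~\ref{th.qm}, property \eqref{slow} holds $\hmu$ almost everywhere, and $\mu$ is carried by the interiors of the domains.
\end{lemma}

\begin{proof}
Let $u(\hx)=\log^+(1/d_0)$, so that $u(T^{-k}\hx)=\log^+(1/d_k)$. Take $\chi$ with $h_\mu(\phi)>\Psi(\chi)$ and apply Proposition~\ref{pr.count} with $\Sigma_R=\phi_R(\partial R)$. Almost surely, $u(T^{-k}\hx)\le\chi k$ for large $k$. By Poincar\'e recurrence $u$ is finite almost everywhere, and Tanny's law gives \eqref{slow}. Finally, $d_0>0$ implies $x_{-1}\in\inte\cR(x_{-1})$.
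\end{proof}

Given $a=(a_1,a_2,\dots)\in\cR^\N$, we say that an open ball $B$ is \emph{regular for $a$}, with constants $C,\gamma>0$, if there are $C^1$ maps $g_k:B\to\inte a_k$ such that, with $g_0$ the identity,
$$\phi\circ g_k=g_{k-1},\qquad\|Dg_k\|\le Ce^{-\gamma k}\quad(k\ge1),\qquad\sum_{k\ge1}\osc_B(\log J\circ g_k)\le C .$$
The maps $g_k$ are unique, because $\phi$ is injective on each $\inte a_k$. We write $a(\hx)=(\cR(x_{-k}))_{k\ge1}$.

\subsection{Piecewise expanding maps}

\begin{lemma}\label{le.uniform}
Let $\phi$ be piecewise expanding and let $\hx$ satisfy \eqref{slow}. For $a=a(\hx)$, the maps $g_k$ are defined on some ball $B=B(x_0,r)$ and satisfy $\|Dg_k\|\le\sigma^k$. If $\phi$ has bounded distortion, then $B$ is regular for $a$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $r\sigma^k\le d_k$ for all $k\ge0$, and let $R=a_{k+1}$. The open set $\phi(\inte R)$ contains $x_{-k}$, and its boundary is contained in $\phi_R(\partial R)$. So it contains $B(x_{-k},r\sigma^k)$. By (P$_1$), the inverse of $\phi|_{\inte R}$ maps this ball into $B(x_{-k-1},r\sigma^{k+1})$. Composing these inverses we get the $g_k$. Under (P$_2$), the sum of the oscillations is at most $\sum_{k\ge0}\Delta(2r\sigma^k)<\infty$.
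\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.qm}]
The first assertion is Lemma~\ref{le.slow}. If $\phi$ is piecewise expanding, Lemma~\ref{le.uniform} gives a measurable $r(\hx)>0$ such that
$$B(x_0,r(\hx))\subset\phi^k(\cR^k(x_{-k}))\qquad\text{for all }k\ge1.$$
Fix $r_0>0$ with $\hmu(r\ge r_0)>0$. For almost every $\hx$ there are infinitely many $n\ge1$ with $r(T^n\hx)\ge r_0$. For those $n$, the set $\phi^n(\cR^n(x_0))$ contains a ball of radius $r_0$.
\end{proof}

\subsection{Positive Lyapunov exponents}

Once \eqref{slow} is known, the usual arguments of Pesin theory apply.

\begin{lemma}\label{le.nonuniform}
Let $\phi$ be as in Theorem~\ref{th.nue}, and let $\mu$ be ergodic with $\lambda_d>0$. If \eqref{slow} holds almost everywhere, then for almost every $\hx$ some ball around $x_0$ is regular for $a(\hx)$.
\end{lemma}

\begin{proof}
Since $D\phi$ is bounded and $\int\log J\,d\mu>0$, both $\log J$ and $\log^+\|D\phi^{-1}\|$ are integrable. Put $A_k=D\phi(x_{-k})^{-1}$. Then $\frac1k\log\|A_k\cdots A_1\|\to-\lambda_d$ almost everywhere. Fix $0<2\gamma<\lambda_d$ and define
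$$|v|_{\hx}=\|v\|+\sum_{k\ge1}e^{2\gamma k}\|A_k\cdots A_1v\|,\qquad L(\hx)=\sup_{\|v\|=1}|v|_{\hx}.$$
We have
$$|A_1v|_{T^{-1}\hx}\le e^{-2\gamma}|v|_{\hx}\qquad\text{and}\qquad1\le L(\hx)\le(1+e^{2\gamma}\|A_1\|)\,L(T^{-1}\hx).$$
By Lemma~\ref{le.cob} and Birkhoff's Theorem, $L_k=L(T^{-k}\hx)$ grows subexponentially. So do $\|A_k\|$ and $1/J(x_{-k})$, by integrability. The same holds for $1/\dist(x_{-k},\partial a_k)$, by \eqref{slow} and because the maps $\phi_R$ are Lipschitz on $\overline R$.

As $D\phi$ is $\alpha$-H\"older on each domain, the Inverse Function Theorem gives radii $\rho_k$ with $\frac1k\log\rho_k\to0$, and inverse branches $\psi_k:B(x_{-k+1},\rho_k)\to\inte a_k$ with $\psi_k(x_{-k+1})=x_{-k}$, such that
$$\|D\psi_k-A_k\|\le\frac{e^{-\gamma}-e^{-2\gamma}}{L_k},\qquad J\circ\psi_k\ge\frac{J(x_{-k})}2 .$$
It follows that $|D\psi_k\,v|_{T^{-k}\hx}\le e^{-\gamma}|v|_{T^{-k+1}\hx}$ at every point of this ball. Choose $r>0$ with $rL(\hx)e^{-\gamma(k-1)}\le\rho_k$ for all $k\ge1$. By induction, $g_k=\psi_k\circ\dots\circ\psi_1$ is defined on $B(x_0,r)$, and $\|Dg_k\|\le L(\hx)e^{-\gamma k}$. The oscillation of $\log J\circ g_k$ is at most a constant times $e^{-\alpha\gamma k}/J(x_{-k})$, and this is summable.
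\end{proof}

\section{Absolute continuity}\label{se.ac}

We now compare the conditional measures of $\hmu$ with explicit absolutely continuous ones. The method is that of Ledrappier \cite{L81}; see also \cite{LS82,LY85}. We give the details, since our domains may be infinite in number and have no convexity.

\begin{proposition}\label{pr.ac}
Let $\mu$ be an ergodic invariant measure of a piecewise $C^1$ map, carried by the interiors of the domains, with $H_\mu(\cR)<\infty$ and $\log J\in L^1(\mu)$. Assume that, for almost every $\hx$, some ball around $x_0$ is regular for $a(\hx)$. If $\mu$ satisfies the entropy formula, then it is absolutely continuous.
\end{proposition}

\begin{proof}
\emph{Step 1: a generating partition.} A ball contained in a regular ball is regular. Considering balls with rational centers and radii, we find a ball $B$ and constants $C,\gamma$ such that
$$G=\{\hx:\ x_0\in B\text{ and $B$ is regular for $a(\hx)$ with constants }C,\gamma\}$$
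has positive measure. Decreasing the radius of $B$ slightly, we may also assume that
\begin{equation}\label{sphere}
\sum_{k\ge1}\mu\{x:\dist(x,\partial B)<e^{-\chi k}\}<\infty\qquad\text{for all }\chi>0 .
\end{equation}
Indeed, for each $\chi$ the integral of this sum with respect to the radius is finite.

Let $U_R=\{x\in\inte R:J(x)>0\}$, and let $\cP$ consist of the sets $U_R\cap B$ and $U_R\setminus B$, with $R\in\cR$. This is a $\mu$ mod $0$ partition of finite entropy. Suppose that $T^n\hx\in G$, and let $g_n$ be the branch associated with $a(T^n\hx)$. By injectivity, $\cP^{n+1}(x_0)\subset g_n(B)$. Since almost every orbit visits $G$ infinitely often,
\begin{equation}\label{gen}
\diam\cP^n(x)\to0\qquad\text{for $\mu$ almost every }x.
\end{equation}
In particular, $h_\mu(\phi)=h_\mu(\phi,\cP)$. Put $b=b(\hx)=(\cP(x_{-k}))_{k\ge1}$, and let $\mu_b$ be the conditional distribution of $x_0$ given $b$. Then
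\begin{equation}\label{info1}
-\int\log\mu_b(\cP^n(x_0))\,d\hmu=n\,h_\mu(\phi)\qquad\text{for all }n\ge1 .
\end{equation}

\smallskip
\emph{Step 2: reference measures.} Let $F_b$ be the Borel set of points $y=y_0$ having a backward orbit with $y_{-k}\in b_k$ for all $k\ge1$. This backward orbit is unique. For $y\in F_b$ define
$$D(\hx,y)=\prod_{k\ge1}\frac{J(x_{-k})}{J(y_{-k})},\qquad Z(\hx)=\int_{F_b}D(\hx,y)\,dm(y).$$
We claim that, for almost every $\hx$, the product converges to a positive number for all $y\in F_b$, and $0<Z(\hx)<\infty$.

Take $n\ge1$ with $T^{-n}\hx\in G$. For $y\in F_b$ we have $y_{-n}\in B$ and $y_{-n-k}=g_k(y_{-n})$, where the $g_k$ are the branches associated with $a(T^{-n}\hx)$. So the product over $k>n$ converges, and lies between $e^{-C}$ and $e^C$. Changing variables from $y$ to $y_{-n}$, we get
$$Z(\hx)\le e^C\,m(B)\prod_{k=1}^nJ(x_{-k})<\infty .$$
Next, take a ball $B'$ around $x_0$ which is regular for $a(\hx)$. Its images under the inverse branches shrink exponentially. By \eqref{sphere} and the Borel-Cantelli Lemma, $\dist(x_{-k},\partial B)$ is positive and decays subexponentially. Hence, if $B'$ is small enough, its $k$th image lies in $b_k$ for all $k$. So $B'\subset F_b$ and $Z(\hx)>0$, which proves the claim.

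Let $\nu_b$ be the probability measure on $F_b$ with density $D(\hx,\cdot)/Z(\hx)$ with respect to $m$. It depends only on $b$.

\smallskip
\emph{Step 3: comparison.} We have $F_{b(T\hx)}=\phi(F_b\cap\cP(x_0))$ and, for $y\in F_b\cap\cP(x_0)$,
$$D(T\hx,\phi(y))=\frac{J(x_0)}{J(y)}\,D(\hx,y).$$
Changing variables, we see that $\nu_{b(T\hx)}$ is the image under $\phi$ of $\nu_b$ conditioned on $\cP(x_0)$, and that
$$-\log\nu_b(\cP(x_0))=\log J(x_0)+\log Z(\hx)-\log Z(T\hx).$$
The left hand side is nonnegative, so Lemma~\ref{le.cob} shows that its integral is $\int\log J\,d\mu$. As $\nu_b(\cP^n(x_0))=\prod_{j=0}^{n-1}\nu_{b(T^j\hx)}(\cP(x_j))$, we obtain
\begin{equation}\label{info2}
-\int\log\nu_b(\cP^n(x_0))\,d\hmu=n\int\log J\,d\mu .
\end{equation}
By \eqref{info1}, \eqref{info2} and the entropy formula,
$$\int\sum_{A\in\cP^n}\mu_b(A)\log\frac{\mu_b(A)}{\nu_b(A)}\,d\hmu=0 .$$
By Jensen's Inequality the sum is nonnegative, and it vanishes only if $\mu_b(A)=\nu_b(A)$ for all $A\in\cP^n$. So, for almost every $b$, the measures $\mu_b$ and $\nu_b$ agree on $\cP^n$ for all $n$, and \eqref{gen} holds $\mu_b$ almost everywhere.

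Fix such a $b$, a closed set $E$ and $\varepsilon>0$. Let $V_n$ be the union of the elements of $\cP^n$ that meet $E$ and have diameter less than $\varepsilon$. Then
$$\mu_b(E)\le\liminf_{n\to\infty}\mu_b(V_n)=\liminf_{n\to\infty}\nu_b(V_n)\le\nu_b\{y:\dist(y,E)<\varepsilon\}.$$
Letting $\varepsilon\to0$ and using inner regularity, we get $\mu_b\le\nu_b\ll m$. Hence $\mu=\int\mu_b\,d\hmu$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th.main} and~\ref{th.nue}]
In both cases $\mu$ is tame, its exponents are positive, and
$$\int\log J\,d\mu=\int\sum_i\lambda_i\,d\mu\in(0,\infty).$$
If $\mu$ is absolutely continuous, the entropy formula follows from Theorem~\ref{th.ruelle} and Lemma~\ref{le.rokhlin}.

Conversely, suppose that $\mu$ satisfies the entropy formula. Almost all its ergodic components are tame and have positive exponents. By \eqref{decomp} and Theorem~\ref{th.ruelle}, almost all of them satisfy the entropy formula. So we may assume that $\mu$ is ergodic. For $0<\chi<\lambda_d$ we then have
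$$\Psi(\chi)=\sum_{i=1}^d\lambda_i-(d-s)\chi<h_\mu(\phi).$$
Thus Lemma~\ref{le.slow} applies. Lemma~\ref{le.uniform} or Lemma~\ref{le.nonuniform} provides regular balls, and Proposition~\ref{pr.ac} shows that $\mu$ is absolutely continuous.
\end{proof}

Corollary~\ref{co.main} follows from Lemma~\ref{le.tame} and Theorems~\ref{th.ruelle} and~\ref{th.main}.

\section{Continuity of entropy}\label{se.cont}

Throughout this section, $\phi$ is a piecewise expanding map with bounded distortion satisfying (F). Let $U_k$ be the set of points $x$ such that $\phi^j(x)\notin\mathcal S$ for $0\le j<k$. It is open and has full Lebesgue measure, and $x\mapsto\cR^k(x)$ is locally constant on it. It also has full measure for each invariant $\mu$ with $\mu(\mathcal S)=0$. By Corollary~\ref{co.main}, such a measure satisfies the entropy formula and is absolutely continuous as soon as
\begin{equation}\label{crit}
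H_\mu(\cR^k)\ge k\int\log J\,d\mu\qquad\text{for all }k\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.cont}]
We use the following fact. Let $U$ be open with $\mu(U)=1$, and let $u_n$ be uniformly bounded Borel functions converging uniformly on compact subsets of $U$ to a function $u$ which is continuous on $U$. Then
$$\int u_n\,d\mu_n\to\int u\,d\mu .$$
To see this, it suffices to restrict to a compact subset of $U$ whose interior has $\mu$ measure close to $1$, and hence $\mu_n$ measure close to $1$ for large $n$.

Taking $U=U_1$ and $u_n=f\circ\phi_n$, with $f$ continuous, we see that $\mu$ is $\phi$-invariant. Taking $u_n=\log J_{\phi_n}$, we get
$$\int\log J_{\phi_n}\,d\mu_n\to\int\log J\,d\mu .$$
On a compact subset of $U_k$, the itineraries of length $k$ under $\phi_n$ and $\phi$ agree for large $n$. Let $\cR_n$ be the partition of $\phi_n$, and $\cR_n^k$ its $k$th refinement under $\phi_n$. Applying the same fact to characteristic functions of cylinders, we get $H_{\mu_n}(\cR_n^k)\to H_\mu(\cR^k)$. By Lemma~\ref{le.rokhlin},
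$$H_{\mu_n}(\cR_n^k)\ge k\,h_{\mu_n}(\phi_n,\cR_n)\ge k\int\log J_{\phi_n}\,d\mu_n .$$
Letting $n\to\infty$ gives \eqref{crit}. So $\mu$ is absolutely continuous and satisfies the entropy formula. Each $\mu_n$ satisfies it too, by Theorem~\ref{th.ruelle} and Lemma~\ref{le.rokhlin}. Hence the entropies converge.
\end{proof}

The next proof uses a standard volume estimate for empirical measures; compare \cite{CE12}.

\begin{proof}[Proof of Theorem~\ref{th.physical}]
Fix $k\ge1$ and a probability vector $(q_A)_{A\in\cR^k}$ with positive rational entries. Define
$$f(x)=\log q_{\cR^k(x)}+\log J_{\phi^k}(x)\quad\text{for }x\in U_k,$$
and $f=0$ elsewhere. This function is bounded, and continuous on $U_k$. For every measurable $u\ge0$ on $\Omega$,
$$\int e^f\,u\circ\phi^k\,dm=\sum_{A\in\cR^k}q_A\int_{\phi^k(A\cap U_k)}u\,dm\le\int u\,dm .$$
By induction, $\int\exp\big(\sum_{j=0}^{n-1}f\circ\phi^{jk}\big)\,dm\le m(\Omega)$. Markov's Inequality and the Borel-Cantelli Lemma then give $\sum_{j=0}^{n-1}f(\phi^{jk}(x))\le2\log n$ for $m$ almost every $x$ and all large $n$. Preimages of $m$-null sets are $m$-null, so we may apply this to $x,\phi(x),\dots,\phi^{k-1}(x)$ and get
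\begin{equation}\label{avg}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}f(\phi^j(x))\le0 .
\end{equation}
For $m$ almost every $x$, this holds simultaneously for all $k$ and $q$.

Let $\mu$ be an accumulation point of the empirical measures of such an $x$, with $\mu(\mathcal S)=0$. As $\phi$ is continuous at $\mu$ almost every point, $\mu$ is invariant. Hence $\mu(U_k)=1$, and \eqref{avg} gives $\int f\,d\mu\le0$. This means that
$$k\int\log J\,d\mu\le-\sum_{A\in\cR^k}\mu(A)\log q_A .$$
Letting $q_A\to\mu(A)$ we obtain \eqref{crit}. The last assertion of the theorem follows, because $m(\mathcal S)=0$.
\end{proof}

\section{Maps with wild domains}\label{se.examples}

Here we prove Theorem~\ref{th.examples}. Both examples are first defined on a Cantor set, where they shift the digits of a point and rewrite finitely many of them, in the spirit of Moore's generalized shifts \cite{M91}. The next lemma extends them to a square.

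\begin{lemma}\label{le.realize}
Let $K\subset[0,1]^2$ be a compact set of zero area, none of whose points has a coordinate of the form $j4^{-n}$. Let $K_1,K_2,\dots$ be disjoint, nonempty, relatively open and closed subsets of $K$. Let $f:\bigcup_jK_j\to K$ be injective on each $K_j$ and locally of the form $z\mapsto4z+c$.

Then there is a piecewise expanding map $\phi$ of $\Omega=[-10,10]^2$ extending $f$, with $J\equiv16$, whose domains are topological disks with piecewise smooth boundary, and such that each $K_j$ lies in the interior of a domain $R_j$ with $R_j\cap K=K_j$. If $c$ is constant on each $K_j$, then all branches can be taken to be similarities.
\end{lemma}

\begin{proof}
Let $V=(-1,2)^2$. We construct disjoint closed disks in $V$ by induction. At stage $j$, let $W$ be the complement in $V$ of $K\setminus K_j$ and of the finitely many disks already built. It is open and contains $K_j$. It is also connected, since a closed totally disconnected set does not separate a planar domain.

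Slightly shrinking the $4$-adic squares of a high generation that meet $K_j$, we obtain disjoint closed squares $Q_1,\dots,Q_p\subset W$ whose interiors cover $K_j$. We may assume that $f$ extends to a similarity $z\mapsto4z+c_i$ on each $Q_i$ and, by injectivity and compactness, that the images $Q_i'$ are disjoint.

Join the midpoint of the right side of $Q_i$ to the midpoint of the left side of $Q_{i+1}$ by a smooth arc in $W$, horizontal near its ends. Choose these arcs pairwise disjoint and otherwise disjoint from the squares; this is possible because the complement remains connected at each step. Let $R_j$ be the union of the squares with thin bands around the arcs. If $c$ is constant on $K_j$, define $\phi(z)=4z+c$ on $R_j$, and note that $4V+c\subset\Omega$.

Otherwise, join the squares $Q_i'$ in the same way, inside $V$. Adding oscillations to some of the arcs, we arrange that each new arc is exactly four times as long as the corresponding old one. Near an arc $\zeta$ parametrized by arc length, with unit normal $\mathbf n$ and curvature $\kappa$, assign to the point $\zeta(t)+v\,\mathbf n(t)$ the coordinates
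$$(t,u)=\big(t,\ v-\kappa(t)v^2/2\big).$$
They preserve area, and they are Euclidean near the ends of the arc. Using these coordinates around an arc and around its counterpart, define $\phi$ on the band by $(t,u)\mapsto(4t,4u)$. This map has Jacobian $16$ and agrees with the given similarities near the ends. Along the arc its derivative is $4$ times a rotation. If the bands are thin enough, $\phi$ is injective on $R_j$ and $\|D\phi^{-1}\|\le1/3$.

To complete stage $j$, add finitely many small disjoint closed squares in $V$, avoiding $K$ and all previous disks, which cover half of the area of $V$ not yet covered. Finally, tile $\Omega\setminus V$ by unit squares. Map all these extra squares into $\Omega$ by similarities of ratio $4$. The domains cover $\Omega$ up to a null set, on which $\phi$ may be taken constant.
\end{proof}

We use the digits $\mathcal D=\{0,1,2,3\}^2$, two of which are $e_0=(1,1)$ and $e_1=(2,2)$, and the map $\pi(x)=\sum_{n\ge1}4^{-n}x_n$ from $\mathcal D^\N$ to $[0,1]^2$. Suppose that $X\subset\mathcal D^\N$ is closed and that each of its sequences has infinitely many digits in $\{1,2\}^2$. Then $\pi$ is a homeomorphism from $X$ onto a set $K$ with no coordinate of the form $j4^{-n}$. We identify $X$ with $K$.

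Let $\omega=\sum_{i\ge0}\omega_i2^i$ be a $2$-adic integer. The odometer $\omega\mapsto\omega+1$ preserves Haar measure and has zero entropy. Put
$$r_i(\omega)=\sum_{j<i}\omega_j2^j,\qquad v(\omega)=\min\{i:\omega_i=0\}\quad(\omega\ne-1).$$
The set $\{v(\omega)=v\}$ has measure $2^{-v-1}$, and on it
\begin{equation}\label{odo}
\begin{aligned}
&r_i(\omega)=2^i-1,\quad r_i(\omega+1)=0&&\text{for }i\le v;\\
&r_i(\omega+1)=r_i(\omega)+1,\quad(\omega+1)_i=\omega_i&&\text{for }i>v .
\end{aligned}
\end{equation}

\subsection{A singular measure satisfying the entropy formula}

For $i\ge0$, let
$$p_i(\omega)=2^{i+1}-1-r_i(\omega)\in[2^i,2^{i+1}).$$
Let $X$ be the closed set of sequences $x\in\mathcal D^\N$ for which there is an $\omega$ with $x_{p_i(\omega)}=e_{\omega_i}$ for all $i$. As $p_i$ depends only on $\omega_0,\dots,\omega_{i-1}$, this $\omega$ is unique and depends continuously on $x$. Each $i$ restricts a new digit to $2$ of its $16$ values, so $K$ has zero area. We call the positions other than the $p_i(\omega)$ \emph{free}. Let $\mu$ be the measure on $X$ for which $\omega$ has Haar distribution and, given $\omega$, the free digits are independent and uniform in $\mathcal D$.

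If $v(\omega)=v$, define $x'=f(x)$ by $x_n'=x_{n+1}$, except that
$$x'_{2^{i+1}-1}=e_{(\omega+1)_i}\qquad\text{for }0\le i\le v .$$
By \eqref{odo}, $x'$ belongs to $X$ and corresponds to $\omega+1$. The digits of $x$ that are discarded are $x_{2^i}=e_{\omega_i}$, for $0\le i\le v$, and $x_{2^{v+1}}$. The last one is free, because $p_{v+1}(\omega)=3\cdot2^v$. The remaining free digits of $x$ become the free digits of $x'$. Hence $f$ preserves $\mu$.

The sets
$$K_{v,e}=\{x\in X:\ v(\omega)=v,\ x_{2^{v+1}}=e\},\qquad v\ge0,\ e\in\mathcal D,$$
are open and closed in $K$, and they carry $\mu$. On each of them all discarded and all inserted digits are fixed, so $f$ is a single similarity $z\mapsto4z+c$. Let $\phi$ be given by Lemma~\ref{le.realize}. Since $\mu(K_{v,e})=2^{-v-1}/16$, we have $H_\mu(\cR)<\infty$. The distance between two points with the same itinerary is multiplied by $4$ at every step, so $\cR$ is generating.

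The itinerary of $x$ is a sequence of pairs $(v,e)$. The values of $v$ form a process of zero entropy which determines $\omega$. Given $\omega$, the successive values of $e$ are distinct free digits of $x$, hence independent and uniform. Therefore
$$h_\mu(\phi)=\log16=\int\log J\,d\mu,$$
although $\mu$ is carried by a set of zero area. This proves item (1) of Theorem~\ref{th.examples}.

\subsection{Failure of Ruelle's inequality}

Fix $q\ge3$ and let $\mathcal A$ be the set of words of length $q$ with digits in $\{1,2\}^2$. For $i\ge0$, put
$$p_i(\omega)=(q+2)2^i-r_i(\omega),\qquad I_i(\omega)=\big[\,2^i-r_i(\omega),\ 2^{i+1}-r_{i+1}(\omega)\,\big)\cap\N .$$
The intervals $I_i(\omega)$ are consecutive, start at $1$, and have $2^i(1-\omega_i)$ elements. They cover $\N$ when $\omega$ has infinitely many zero digits.

Given $\omega$ and $z\in\mathcal A^\N$, define a sequence $\Theta(\omega,z)\in\mathcal D^\N$ as follows. Its $i$th \emph{block} starts at position $p_i(\omega)$, and consists of the digit $e_{\omega_i}$ followed by the words $z_n$ with $n\in I_i(\omega)$, in order. All digits outside the blocks are $e_0$. The blocks do not overlap, since the $i$th one ends no later than $(2q+2)2^i<p_{i+1}(\omega)$.

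The map $\Theta$ is continuous, so its image $X$ is closed. The set $K$ has zero area, as only digits in $\{1,2\}^2$ are used. From $x=\Theta(\omega,z)$ we can read, successively, the digits $\omega_i$ and the contents of the blocks. Let $\mu$ be the image under $\Theta$ of the product of Haar measure and the uniform Bernoulli measure. Then $\Theta$ is injective on a set of full measure.

For $\omega\ne-1$, put
$$f(\Theta(\omega,z))=\Theta\big(\omega+1,(z_{n+1})_{n\ge1}\big).$$
Let $v=v(\omega)$. By \eqref{odo}, the blocks with $i>v$ keep their contents and move one position to the left. Before the step, the blocks with $i\le v$ hold the words $z_1,\dots,z_{2^v}$, and after it they hold $z_2,\dots,z_{2^v}$. So $f$ is well defined, and it is injective on each of the open and closed sets
$$K_{v,w}=\{\Theta(\omega,z):\ v(\omega)=v,\ z_1=w\},\qquad v\ge0,\ w\in\mathcal A .$$
On $K_{v,w}$, the digits of $x'=f(x)$ satisfy $x'_n=x_{n+1}$ for $n>(2q+2)2^v$, and the earlier ones depend on a bounded number of digits of $x$. Thus $f$ is locally a similarity of the form required in Lemma~\ref{le.realize}. Let $\phi$ be the map given by that lemma.

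Since $\mu(K_{v,w})=2^{-v-1}4^{-q}$, we have $H_\mu(\cR)<\infty$. The itinerary determines $\omega$ and $z$, so $\cR$ is generating. Finally, $(\phi,\mu)$ is isomorphic to the product of the odometer and a Bernoulli shift on $4^q$ symbols. Hence
$$h_\mu(\phi)=q\log4>\log16=\int\log J\,d\mu .$$
This proves item (2) of Theorem~\ref{th.examples}.

\begin{remark}\label{re.entropy}
In the proof of Lemma~\ref{le.realize} we may omit the bands and take the squares $Q_i$ themselves as domains. The two examples then become maps whose domains are squares and whose branches are similarities of ratio $4$, with the same invariant measures. Conditions (T$_1$)-(T$_2$) now hold with constant $C_R$. So the assumption $H_\mu(\cR)<\infty$ cannot be omitted from Theorems~\ref{th.ruelle} and~\ref{th.main}. Examples with infinite entropy for which Ruelle's inequality fails were given in \cite{AM23}.
\end{remark}

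\end{document}
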